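\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Weil's quadratic form and simplicity of zeros]{Weil's quadratic form and the simplicity of zeta zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 30D15, 46E22}
\keywords{Weil quadratic form; simple zeros; reproducing kernel; prolate eigenvalues}

\begin{document}

\begin{abstract}
The sign of Weil's quadratic form $Q_W$ decides the Riemann Hypothesis. We show that its size measures the simplicity of the zeros. Let $J(a)$ be the best constant in $|\int v|^2\le J(a)Q_W(v)$ for $v$ supported in $(-a,a)$. For $0\le\theta<1$, we prove that $\log J(a)=4\pi e^{2a}$ holds with a mean error of exponent $\theta$ if and only if the Riemann Hypothesis holds and a weighted count of multiple or exponentially close zeros has exponent $\theta$. In particular, a single lower bound for $Q_W$ is equivalent to the statement that the zeros are on the critical line and, with a power saving, almost all simple and separated. We also show that the prolate law observed by Connes and his collaborators for the lowest eigenvalue of $Q_W$ implies that all zeros are simple, and that it follows, up to logarithmic factors, from the Gonek--Hejhal conjecture.
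\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical Background and Motivation}

We write $\wh v(z)=\int v(t)e^{izt}dt$ and, throughout the paper,
\[
X:=e^{2a}.
\]
For $v\in C_c^\infty(-a,a)$, Weil's quadratic form is
\begin{equation}\label{primes}
\begin{aligned}
Q_W(v)&=\frac1{2\pi}\int_\R\Bigl(\Re\,\psi\Bigl(\frac14+\frac{ix}2\Bigr)-\log\pi-2\sum_{n\le X}\frac{\Lambda(n)}{\sqrt n}\cos(x\log n)\Bigr)|\wh v(x)|^2dx\\
&\quad+2\Re\bigl(\wh v(i/2)\overline{\wh v(-i/2)}\bigr),
\end{aligned}
\end{equation}
where $\psi$ is the digamma function. Put $\xi(s)=s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\Xi(z)=\xi(1/2-iz)$. Let $\Gamma$ be the set of distinct zeros of $\Xi$. For $\gamma\in\Gamma$, let $m_\gamma$ be its multiplicity and $\rho=1/2+i\gamma$. The explicit formula reads
\[
Q_W(v)=\sum_{\gamma\in\Gamma}m_\gamma\,\wh v(\gamma)\overline{\wh v(\bar\gamma)},
\]
and Weil's criterion \cite{We52,Yo92} says that the Riemann Hypothesis (RH) holds if and only if $Q_W\ge0$ on $C_c^\infty(\R)$.

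The restriction of $Q_W$ to an interval was studied by Yoshida \cite{Yo92} and Bombieri \cite{Bo01}. Connes, Consani, and Moscovici \cite{CC23,CCM25} represented it by a self-adjoint operator on $L^2(-a,a)$ with discrete spectrum
\[
\lambda_a=\lambda_a^{(1)}\le\lambda_a^{(2)}\le\cdots,
\]
and Suzuki \cite[Section 3]{Su26a} showed that $C_c^\infty(-a,a)$ is a form core. Under RH one has $\lambda_a>0$ \cite{Yo92}, and the completion of $C_c^\infty(-a,a)$ with respect to $Q_W$ gives a de Branges space with reproducing kernel $J_a(w,z)$ \cite{Su26a,Su26b}. Its value at the origin is the least constant $J(a)$ such that
\begin{equation}\label{defJ}
|\wh v(0)|^2\le J(a)\,Q_W(v)\qquad\text{for all }v\in C_c^\infty(-a,a).
\end{equation}
We take \eqref{defJ} as the definition, with $J(a)=\infty$ if no such constant exists. The function $J$ is nondecreasing, and it is finite everywhere exactly when RH holds. In that case the Cauchy--Schwarz inequality gives
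\begin{equation}\label{lamJ}
\lambda_a\le 2a/J(a).
\end{equation}
The possible blow-up of $J_a$ as $a\to\infty$ was raised as a problem in \cite[Section 7.9]{Su26a}.

A proof of RH was announced by Alp\"oge in November 2026; see \cite{RH26}. We do not use it, and we state RH as a hypothesis wherever it is needed. It leaves open two questions that belong to the spectral approach.

The first is how positive $Q_W$ is. The computations in \cite{CC23,Co26,ACL26} indicate that $\lambda_a^{(k)}$ follows the prolate eigenvalue deficit $\delta_{2k+2}$, where
\[
\delta_n\asymp_n X^{n+1/2}e^{-4\pi X}.
\]
Connes and Kastoris \cite{CK26} proved $\lambda_a\le Ca^3\delta_4$, and this was extended to $\lambda_a^{(k)}\le C_ka^3\delta_{2k+2}$ in \cite{ACL26}. The corresponding lower bounds are formulated there as a hypothesis.

The second is whether the zeros are simple. Suzuki \cite{Su26b} proved under RH that the characteristic functions of the differentiation operators constructed in \cite{Su26a} converge to the canonical product over the \emph{distinct} zeros. This limit is a multiple of $\Xi$ only if all zeros are simple. At present a fixed proportion of the zeros is known to be simple \cite{BH13,AF26,Xu26}, and it is not known, even under RH, that almost all of them are.

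The purpose of this paper is to show that the two questions are, in a precise sense, the same.

\subsection{Main Results}

The principal result is Theorem~\ref{thm_main}. We begin with an inequality that displays the effect of each multiple zero.

\begin{theorem}\label{thm_mult}
Assume RH. For $a\ge1$,
\[
\log J(a)\ge4\pi X-\frac92\log X-\log\log X+4\sum_{0<\gamma<4\pi X}(m_\gamma-1)\arcosh\frac{4\pi X}{\gamma}-O(1).
\]
Consequently,
\begin{equation}\label{lamup}
\lambda_a\ll a^2\delta_4\prod_{0<\gamma<4\pi X}\Bigl(\frac{\gamma}{4\pi X}\Bigr)^{4(m_\gamma-1)}.
\end{equation}
\end{theorem}

If RH fails, then $\lambda_a<0$ for large $a$. Hence $\lambda_a\le Ca^2\delta_4$ holds unconditionally, which sharpens the eigenvalue bound of \cite{CK26}. The main new feature of \eqref{lamup} is the product. It is somewhat analogous to the appearance of multiplicities in Burnol's bound for the Nyman--Beurling distance \cite{Bu02}.

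\begin{corollary}\label{cor_simple}
{\rm(1)} If $\lambda_a\ge Xe^{-4\pi X}$ for arbitrarily large $a$, then RH holds and all zeros are simple.

{\rm(2)} If $\lambda_a\ge e^{-(4\pi+o(1))X}$, then RH holds and $\sum_{0<\gamma\le Y}(m_\gamma-1)=o(Y)$.
\end{corollary}

The observed size of $\lambda_a$ exceeds the bound in (1) by a factor of about $X^{7/2}$. Thus the prolate law, even in a weak form, contains the simplicity conjecture.

To obtain an equivalence, we must also count zeros that are nearly multiple. Under RH, put
\[
u_\gamma:=\log^+\frac1{|\zeta'(\rho)|}\in[0,\infty],\qquad
D(Y):=\sum_{0<\gamma\le Y}m_\gamma\min\Bigl(1,\frac{u_\gamma}{\gamma}\Bigr).
\]
A multiple zero is counted with its multiplicity. A simple zero is counted fully if $|\zeta'(\rho)|\le e^{-\gamma}$, and proportionally less otherwise.

\begin{theorem}\label{thm_main}
Let $0\le\theta<1$. The following are equivalent.
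\begin{enumerate}
\item[(i)] RH holds, and $D(Y)\ll_\epsilon Y^{\theta+\epsilon}$ for every $\epsilon>0$.
\item[(ii)] $\displaystyle\int_1^A\bigl|\log J(a)-4\pi e^{2a}\bigr|\,da\ll_\epsilon e^{2(\theta+\epsilon)A}$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

Condition (ii) is stated in terms of the primes alone, through \eqref{primes}. It determines the exponent of $D(Y)$ in the way that the error term in the prime number theorem determines the supremum of the real parts of the zeros. If the value of the exponent is disregarded, the mean value can be dropped, and we obtain a quantitative form of Weil's criterion.

\begin{corollary}\label{cor_crit}
The following are equivalent.
\begin{enumerate}
\item[(a)] There is $\delta>0$ such that, for all large $a$ and all $v\in C_c^\infty(-a,a)$,
\[
Q_W(v)\ge\exp\bigl(-4\pi X-X^{1-\delta}\bigr)\Bigl|\int v(t)\,dt\Bigr|^2 .
\]
\item[(b)] RH holds, and there is $\delta>0$ such that all but $O(Y^{1-\delta})$ of the zeros with $0<\gamma\le Y$, counted with multiplicity, are simple and at distance greater than $\exp(-Y^{1-\delta})$ from every other zero.
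\end{enumerate}
\end{corollary}

Our last result shows that the power of $X$ in Theorem~\ref{thm_mult} is correct under a standard conjecture, and that the hypothesis of Corollary~\ref{cor_simple} is to be expected.

\begin{theorem}\label{thm_ladder}
Assume RH, that all zeros are simple, and that for some $0\le\kappa\le1$,
\begin{equation}\label{GH}
\sum_{0<\gamma\le Y}|\zeta'(\rho)|^{-2}\ll Y^{1+\kappa}.
\end{equation}
Then $\lambda_a^{(k)}\gg_k X^{-\kappa}\delta_{2k+2}$ for every $k\ge1$ and all large $a$.
\end{theorem}

The case $\kappa=0$ of \eqref{GH} is conjectured by Gonek \cite{Go89} and Hejhal \cite{He89}. Together with the upper bounds of \cite{ACL26}, it gives $\log\lambda_a^{(k)}=\log\delta_{2k+2}+O_k(\log a)$. The weak Mertens conjecture implies all the hypotheses with $\kappa=1$ \cite[Section 14.29]{Ti86}. Hence the inequality in Corollary~\ref{cor_simple}\,(1) lies between the weak Mertens conjecture and the simplicity conjecture.

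We do not prove that the zeros are simple, nor do we prove (i) for any $\theta<1$. Also, the exact equivalence concerns $J(a)$. By \eqref{lamJ} and Theorem~\ref{thm_mult}, a bound $\lambda_a\ge\exp(-4\pi X-O(X^\theta))$ implies (i), but we do not know the converse.

The proofs use potential theory in the plane slit along $|x|\ge4\pi X$, in the spirit of Rakhmanov's work on discrete orthogonal polynomials \cite{Ra96}. The comparison function is the envelope of the Bessel functions used as models for $\Xi$ by P\'olya \cite{Po26} and Lagarias \cite{La09}. The multiplier in Section~\ref{sec_suff} uses ideas of Ingham \cite{In34} and of Beurling and Malliavin \cite{BM62}. A further ingredient, for which we know no earlier reference, is that $\log J$ is Lipschitz in $L^1(da)$ as a function of the logarithms of the masses at the zeros (Proposition~\ref{prop_lip}).

Section~\ref{sec_prel} collects the common tools. Theorem~\ref{thm_mult} is proved in Section~\ref{sec_mult}, the two directions of Theorem~\ref{thm_main} in Sections~\ref{sec_suff} and~\ref{sec_nec}, and Theorem~\ref{thm_ladder} in Section~\ref{sec_ladder}.

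\section{Preliminaries}\label{sec_prel}

Each hypothesis in Section 1 either contains RH or implies it by Weil's criterion. We therefore assume RH from now on. We write $z=x+iy$, $p=-iz$, and $\br z=2+|z|$. The letter $B$ denotes absolute constants, not always the same.

\subsection{Standard estimates}

We have \cite[Theorem 9.2]{Ti86}
\begin{equation}\label{count}
\sum_{|\gamma-x|\le1}m_\gamma\ll\log\br x .
\end{equation}
Stirling's formula, the convexity bound, and Cauchy's estimate give
\begin{gather}
\log|\Xi(z)|=\Re\Bigl(\frac p2\log\frac p{2\pi e}\Bigr)+O(\log\br z)\qquad(y\ge1),\label{stir}\\
|\Xi(x)|\asymp|x|^{7/4}e^{-\pi|x|/4}|\zeta(\tfrac12+ix)|\quad(|x|\ge1),\qquad
|\Xi'(\gamma)|\asymp|\gamma|^{7/4}e^{-\pi|\gamma|/4}|\zeta'(\rho)|,\label{line}\\
|\Xi(z)|+\Bigl|\frac{\gamma\,\Xi(z)}{z-\gamma}\Bigr|\ll\br x^Be^{-\pi|x|/4}\qquad(|y|\le1,\ \gamma\in\Gamma).\label{strip}
\end{gather}
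By \cite[Theorem 9.7]{Ti86}, there are $Y_n\to\infty$ with
\begin{equation}\label{heights}
|\Xi(\pm Y_n+iy)|\gg Y_n^{-B}e^{-\pi Y_n/4}\qquad(|y|\le1).
\end{equation}
We also use that $|P(x+iy)|$ is nondecreasing in $|y|$ when $P(z)=\prod_j(1-z^2/t_j^2)$ with real $t_j$.

\subsection{Reproducing sequences}\label{sec_repr}

A \emph{weight} is a sequence $w_\gamma>0$ with $w_\gamma=m_\gamma$ for all but finitely many $\gamma$. Define $J_w(a)$ by \eqref{defJ} with $\sum w_\gamma|\wh v(\gamma)|^2$ in place of $Q_W(v)$. It is finite because $J(a)$ is. Let $\mathcal H_a$ be the closure of $\{\wh v|_\Gamma: v\in C_c^\infty(-a,a)\}$ in $\ell^2(\Gamma,w)$. There is a unique $k_a\in\mathcal H_a$ with
\[
\langle\wh v,k_a\rangle=\wh v(0)\quad(v\in C_c^\infty(-a,a)),\qquad\text{and}\qquad\|k_a\|^2=J_w(a).
\]
Thus $c_\gamma=w_\gamma\overline{k_a(\gamma)}$ satisfies
\begin{equation}\label{repr}
\sum_\gamma c_\gamma\wh v(\gamma)=\wh v(0)\qquad(v\in C_c^\infty(-a,a))
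\end{equation}
and $\sum|c_\gamma|^2/w_\gamma=J_w(a)$. Conversely, every sequence satisfying \eqref{repr} gives $J_w(a)\le\sum|c_\gamma|^2/w_\gamma$.

\subsection{A comparison function}

For a continuous even function $\sigma\ge0$ on $\R$ with $\sigma(t)\ll\log\br t$, put
\[
L_\sigma(z):=\int_0^\infty\log\Bigl|1-\frac{z^2}{t^2}\Bigr|\sigma(t)\,dt .
\]
Suppose that $f$ is continuous on $\C$ and harmonic off $\R$, that $f(z)=f(-z)=f(\bar z)\ll\br z^{3/2}$, and that $\partial_yf(t+i0)=\pi\sigma(t)$. Then
\begin{equation}\label{pot}
L_\sigma=f-f(0).
\end{equation}
Indeed, $L_\sigma-f$ is harmonic on $\C$, even, and bounded above by $O(\br z^{3/2})$, so it is constant.

For $T\ge2$, let $\Omega_T=\C\setminus\{x\in\R:|x|\ge T\}$ and
\[
V_T(z):=-\frac12\Re\Bigl(\sqrt{T^2-z^2}+z\arcsin\frac zT\Bigr).
\]
This function is harmonic in $\Omega_T$ and continuous on $\C$, and $V_T(0)=-T/2$. Direct calculation gives
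\begin{gather}
V_T(x)=-\frac{\pi|x|}4-U_T(x),\qquad U_T(x):=\frac12\int_{\min(|x|,T)}^T\arccos\frac tT\,dt\ge0,\label{Vreal}\\
0\le\partial_yV_T(z)=\frac12\Re\arsinh\frac pT\le\frac12\log\Bigl(1+\frac{2|z|}T\Bigr)\qquad(y>0),\label{Vy}\\
V_T(z)=\Re\Bigl(\frac p2\log\frac{2p}{eT}\Bigr)+O_T(1)\qquad(y\ge0).\label{Vinf}
\end{gather}
By \eqref{pot}, $V_T+T/2=L_{\mu_T}$, where $\mu_T(t)=(2\pi)^{-1}\arcosh(|t|/T)$ for $|t|\ge T$ and $\mu_T(t)=0$ otherwise. By \eqref{stir} and \eqref{Vinf}, if $T=4\pi e^{2b}$, then
\begin{equation}\label{XiV}
\log|\Xi(z)|=V_T(z)+b|y|+O(\log\br z)+O_T(1)\qquad(|y|\ge1).
\end{equation}

\subsection{Two lemmas on entire functions}

\begin{lemma}\label{lem_atom}
Let $\sigma$ be as above, with $\int_0^\infty\sigma=\infty$. There is a product $P_\sigma(z)=\prod_j(1-z^2/t_j^2)$ with real $t_j$ such that
\[
\log|P_\sigma(z)|\le L_\sigma(z)+\log|z|\qquad(|y|\ge1).
\]
If $\sigma=0$ on $[0,1]$, then also $\log|P_\sigma(z)|\ge L_\sigma(z)-3\log\br z$ for $|y|\ge1$.
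\end{lemma}

\begin{proof}
Let $n(t)=\int_0^t\sigma$, and let $t_j$ be the least solution of $n(t_j)=j$. With $f(t)=\log|1-z^2/t^2|$, integration by parts gives
\[
\log|P_\sigma(z)|-L_\sigma(z)=\int_0^\infty\{n(t)\}f'(t)\,dt,
\]
where $\{\cdot\}$ is the fractional part. Since $e^{2f}$ is quadratic in $t^{-2}$, the function $f$ first decreases and then possibly increases, with limit $0$. Moreover $\inf f\ge-\log|z|$ for $|y|\ge1$. The integral is therefore at most $-\inf f\le\log|z|$. In the second case it is at least $\inf f-f(1)\ge-3\log\br z$.
\end{proof}

\begin{lemma}\label{lem_int}
Let $\tau\ge0$ and $T=4\pi e^{2(a+\tau)}$. Let $G$ be entire, with
\[
\log|G(z)|\le V_T(z)+\tau|y|+C\log\br z
\]
for some constant $C$, and suppose that $G/\Xi$ is holomorphic at the multiple zeros of $\Xi$. Then, for $F=\wh v$ with $v\in C_c^\infty(-a,a)$,
\[
\frac{F(z)G(z)}{\Xi(z)}=\lim_{n\to\infty}\sum_{\substack{|\gamma|<Y_n\\ m_\gamma=1}}\frac{F(\gamma)G(\gamma)}{\Xi'(\gamma)(z-\gamma)}\qquad(z\notin\Gamma).
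\]
\end{lemma}

\begin{proof}
We have $F(z)\ll_N\br z^{-N}e^{a|y|}$ for every $N$. By \eqref{heights}, \eqref{Vreal}, \eqref{Vy}, and \eqref{XiV}, the quotient $FG/\Xi$ tends to zero uniformly on the squares $\max(|x|,|y|)=Y_n$. Apply the residue theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm_mult}}\label{sec_mult}

\subsection{The entire function of the extremal sequence}

Let $a\ge1$, $T=4\pi X$, and $J=J(a)\gg1$. Take the sequence $c_\gamma$ of Section~\ref{sec_repr} for $w=m$. Then $\sum|c_\gamma|/|\gamma|\ll\sqrt J$. Define
\[
R(z):=\sum_\gamma\frac{c_\gamma}{z-\gamma}-\frac1z,\qquad G(z):=-\frac{z\,\Xi(z)R(z)}{\Xi(0)} .
\]
The function $G$ is entire, $G(0)=1$, and $G$ vanishes to order at least $m_\gamma-1$ at $\gamma$. Also
\begin{equation}\label{Ggamma}
G(\gamma)=-\gamma\,\Xi'(\gamma)c_\gamma/\Xi(0).
\end{equation}

By smooth approximation and dominated convergence, \eqref{repr} extends to functions of bounded variation supported in $[-a,a]$, since the transforms of the approximants are uniformly $O(1/|\gamma|)$. We apply it to the transforms $t\mapsto(1-e^{\pm ia(z-t)})/(z-t)$ and obtain
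\[
R(z)=e^{\pm iaz}\Bigl(\sum_\gamma\frac{c_\gamma e^{\mp ia\gamma}}{z-\gamma}-\frac1z\Bigr).
\]
Hence $R(z)\ll\sqrt J\br z e^{-a|y|}$ for $|y|\ge1$. For $|y|\le1$, \eqref{strip} gives $G(z)\ll\sqrt J\br x^Be^{-\pi|x|/4}$.

\subsection{The Poisson--Jensen inequality}

The Green function of $\Omega_T$ with pole at $0$, and the harmonic measure at $0$, are
\[
g(z)=\log\Bigl|\frac{T+\sqrt{T^2-z^2}}z\Bigr|,\qquad d\omega_T(x)=\frac{T\,dx}{\pi|x|\sqrt{x^2-T^2}}\quad(|x|>T).
\]
Since $2T/|z|\le2\cosh g(z)$, we have $g(z)\ge\arcosh(T/|z|)$ for $|z|<T$.

Let $h(z)=\log|T+\sqrt{T^2-z^2}|$. It is harmonic in $\Omega_T$, equals $\log|x|$ on the slits, and equals $\log(T+|z|)+O(1)$ everywhere. Moreover $\int h\,d\omega_T=h(0)=\log2T$. For a sufficiently large absolute constant $B$, put
\[
\phi_T(z):=\frac12\log J+V_T(z)+Bh(z)+B-\log|G(z)| .
\]
By the bounds above and \eqref{XiV}, $\phi_T$ is superharmonic and bounded below in $\Omega_T$, and nonnegative on the slits. Hence $\phi_T\ge0$ on $\C$. Subtracting the Green potentials of the zeros $z_j$ of $G$ in $\Omega_T$ and applying the minimum principle again, we obtain
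\begin{equation}\label{PJ}
\int\phi_T\,d\omega_T+\sum_jg(z_j)\le\phi_T(0)=\frac12\bigl(\log J(a)-4\pi X\bigr)+O(\log T).
\end{equation}

\subsection{Completion of the proof}

We keep only the multiple zeros of $\Xi$ in the sum in \eqref{PJ}. The terms involving $h$ cancel exactly, and \eqref{line} gives
\begin{equation}\label{PJ2}
\begin{aligned}
2\sum_{0<\gamma<T}(m_\gamma-1)\arcosh\frac T\gamma
&\le-\frac T2+\int\Bigl(\log|G(x)|+\frac{\pi|x|}4\Bigr)d\omega_T\\
&=-\frac T2+\frac{11}4\log T+\int\log|\zeta(\tfrac12+ix)R(x)|\,d\omega_T+O(1).
\end{aligned}
\end{equation}

Under RH, Littlewood's lemma gives $\int_0^t\log|\zeta(\frac12+ix)|\,dx\ll\log t$ for $t\ge2$ \cite[Section 9.15]{Ti86}. The density of $\omega_T$ is decreasing on $[T+1,\infty)$ and is $O(T^{-1/2})$ there, so we may integrate by parts. On $[T,T+1]$, which has measure $O(T^{-1/2})$, we use $\log|\zeta|\le B\log T$. Thus
\[
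\int\log|\zeta(\tfrac12+ix)|\,d\omega_T\le O(1).
\]

Next let $M=(J\log T/T)^{1/2}$ and $Y=2^jT$ with $j\ge0$. For $Y\le|x|\le2Y$, the term $1/x$ and the terms with $|\gamma|>4Y$ contribute $O(M)$ to $R(x)$. The remaining coefficients satisfy $\sum_{|\gamma|\le4Y}|c_\gamma|\ll YM$. We use the weak-type inequality \cite{Lo46}
\[
\Bigl|\Bigl\{x\in\R:\Bigl|\sum_i\frac{b_i}{x-x_i}\Bigr|>s\Bigr\}\Bigr|\ll\frac1s\sum_i|b_i|\qquad(x_i\in\R).
\]
It shows that, for $t\ge1$, the set $E=\{Y\le|x|\le2Y:|R(x)|>tM\}$ has length $O(Y/t)$. Therefore
\[
\omega_T(E)\ll(T/Y)(|E|/Y)^{1/2}\ll2^{-j}t^{-1/2}.
\]
Summing over $j$, we get $\int\log|R|\,d\omega_T\le\log M+O(1)$. Inserting both estimates in \eqref{PJ2} proves the bound for $J(a)$. Then \eqref{lamup} follows from \eqref{lamJ} and $\arcosh t\ge\log t$. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor_simple}}

If there is a multiple zero, \eqref{lamup} gives $\lambda_a\ll a^2X^{1/2}e^{-4\pi X}$. This proves (1). For (2), keep only the factors with $\gamma\le2\pi X$ in \eqref{lamup}. \hfill$\Box$

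\section{Proof of Theorem~\ref{thm_main}: from the zeros to the kernel}\label{sec_suff}

\subsection{Dependence on the weight}

\begin{proposition}\label{prop_lip}
For any two weights $w$ and $w'$,
\[
\int_0^\infty\bigl|\log J_w(a)-\log J_{w'}(a)\bigr|\,da\le\pi\sum_{\gamma\in\Gamma}\frac{|\log(w'_\gamma/w_\gamma)|}{|\gamma|}.
\]
\end{proposition}

\begin{proof}
For a weight $w$, put $\varpi_\gamma(a)=w_\gamma|k_a(\gamma)|^2/J_w(a)$. This is left-continuous in $a$, since the $k_a$ are projections onto an increasing family of subspaces. We claim that
\begin{equation}\label{usage}
\int_0^\infty\varpi_\gamma(a)\,da\le\frac\pi{|\gamma|}.
\end{equation}
Let $d=\pi/(2|\gamma|)$ and $s(z)=\sin(dz)$. Multiplication by $s$ is a self-adjoint contraction of $\ell^2(\Gamma,w)$, and it maps $\mathcal H_a$ into $\mathcal H_{a+d}$. For $a>d$ and $v\in C_c^\infty(-a+d,a-d)$,
\[
\langle\wh v,sk_a\rangle=\langle s\wh v,k_a\rangle=s(0)\wh v(0)=0 .
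\]
So $sk_a$ lies in $\mathcal H_{a+d}$ and is orthogonal to $\mathcal H_{a-d}$. For $0<b\le2d$, the vectors $sk_{b+2jd}$, $j\ge0$, are therefore mutually orthogonal. We apply Bessel's inequality to the unit vector supported at $\gamma$. Since $|s(\gamma)|=1$ and $\|sk_a\|^2\le J_w(a)$, it gives
\[
\sum_{j\ge0}\varpi_\gamma(b+2jd)\le1.
\]
Integration over $b$ proves \eqref{usage}.

Now let $w(t)=w^{1-t}(w')^t$ for $0\le t\le1$. The norms are equivalent, so $\mathcal H_a$ does not depend on $t$. Let $S_t$ be the compression to $\mathcal H_a\subset\ell^2(\Gamma,w)$ of multiplication by $w(t)/w$. The reproducing vector for $w(t)$ is $S_t^{-1}k_a$, and $J_{w(t)}(a)=\langle S_t^{-1}k_a,k_a\rangle$. Differentiating, we get
\[
\frac d{dt}\log J_{w(t)}(a)=-\sum_\gamma\log\frac{w'_\gamma}{w_\gamma}\cdot\varpi^{t}_\gamma(a),
\]
where $\varpi^t_\gamma$ belongs to the weight $w(t)$. Integrate in $t$ and $a$, and use \eqref{usage}.
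\end{proof}

\subsection{Classification of the zeros}

Assume (i) and fix $\alpha\in(\theta,1)$. Implied constants may now depend on $\alpha$. Let $A$ be large, $X_0=e^{2A}$, and $a\in[A-1,A]$. Let $Y$ be the power of $2$ with $100X_0\le Y<200X_0$. We classify the positive zeros as follows.

First, let $Z_1$ consist of the zeros with $u_\gamma>\gamma/\log^4\gamma$. It contains all positive multiple zeros, and (i) gives
\begin{equation}\label{Z1}
\sum_{s\in Z_1,\ s\le t}m_s\ll t^\alpha .
\end{equation}

Second, for $\gamma\notin Z_1$ with $0<\gamma<Y$, put $w_{\pm\gamma}=e^{2u_\gamma}$. For all other zeros put $w_\gamma=m_\gamma$. Proposition~\ref{prop_lip} gives
\begin{equation}\label{JJw}
\int_0^\infty|\log J(b)-\log J_w(b)|\,db\le4\pi D(Y)\ll X_0^\alpha .
\end{equation}

Third, consider $\gamma\notin Z_1$ with $\gamma\ge Y$ and $u_\gamma>1$. Its \emph{level} is the power $u$ of $2$ with $u/2<u_\gamma\le u$. For each level $u$ and each $j$ with $2^j\ge Y$, cut $[2^j,2^{j+1})$ into consecutive cells of length $uj^2$, the last one possibly shorter. If a cell contains $k$ zeros of level $u$, select $\min(k,u)$ of them. Let $Z_2$ be the set of all selected zeros, and give $s\in Z_2$ the radius $r_s=10uj^2$. Then $r_s\ll u_s\log^2s$ and $r_s\le s$. By (i),
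\begin{equation}\label{Z2}
\sum_{s\in Z_2,\ s\le t}\frac{r_s}s\ll t^\alpha,\qquad\sum_{s\in Z_2,\ s\ge t}\frac{r_s}{s^2}\ll t^{\alpha-1}.
\end{equation}
For $y>0$, define
\[
E_s(z):=\log\Bigl|\frac{(z+ir_s)^2-s^2}{z^2-s^2}\Bigr|\ge0,\qquad E(z):=\sum_{s\in Z_2,\ s\le2|z|}E_s(z).
\]
If a zero $\gamma$ of level $u$ is not selected, then its cell contains $u$ selected zeros $s$, and each has $E_s(\gamma+i)\ge\log(10/\sqrt2)\ge1$. Hence
\begin{equation}\label{lower}
E(\gamma+i)\ge u_\gamma .
\end{equation}

\subsection{Construction of a multiplier}

Define
\[
\sigma_1(t):=\frac1\pi\sum_{s\in Z_2}\sum_\pm\frac{r_s}{(t\pm s)^2+r_s^2},\qquad\sigma_2(t):=\frac\alpha\pi\Re(X_0-it)^{\alpha-1}.
\]
Then $0<\sigma_2\le X_0^{\alpha-1}$. By \eqref{pot}, for $y\ge0$,
\begin{equation}\label{Ls2}
L_{\sigma_2}(z)=\Re(X_0-iz)^\alpha-X_0^\alpha\ge\cos(\pi\alpha/2)|z|^\alpha-X_0^\alpha .
\end{equation}

To estimate $\sigma_1$, let $t\ge0$. The terms with $|t\pm s|\ge s/2$ contribute $O(X_0^{\alpha-1})$ by \eqref{Z2}. The others occur only if $t>Y/2$. They come from at most three values of $j$, each with $O(j)$ levels. Since a cell contains at most $u$ selected zeros, each level contributes $O(u/(uj^2))$. Thus
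\begin{equation}\label{s1}
\sigma_1(t)\ll X_0^{\alpha-1}+\frac{\mathbf 1_{|t|>Y/2}}{\log Y}.
\end{equation}

By \eqref{pot} again, for $y>0$,
\[
\sum_{s\in Z_2}\log\Bigl|1-\frac{z^2}{s^2}\Bigr|-L_{\sigma_1}(z)=\sum_{s\in Z_2}\Bigl(\log\Bigl(1+\frac{r_s^2}{s^2}\Bigr)-E_s(z)\Bigr).
\]
For $s\le2|z|$, the summand is at most $r_s/s-E_s(z)$. For $s>2|z|$, it equals $E_s(0)-E_s(z)$, which is $O(r_s|z|/s^2)$ because the gradient of $E_s$ is $O(r_s/s^2)$ in the disc $|z|\le s/2$. By \eqref{Z2}, the sum is therefore at most $O(|z|^\alpha)-E(z)$.

For constants $M$ and $M'$ to be chosen, put
\[
\eta=M'X_0^{\alpha-1},\qquad T=4\pi e^{2(a+\pi\eta)},\qquad\sigma=\mu_T+\eta-\sigma_1-M\sigma_2 .
\]
For large $A$ we have $T\le13X_0$, so $\mu_T\gg1$ on $|t|>Y/2$. By \eqref{s1}, $\sigma\ge0$ if $M'$ is large in terms of $M$, and $A$ is large. Let
\[
G(z):=P_\sigma(z)\prod_{s\in Z_1\cup Z_2}\Bigl(1-\frac{z^2}{s^2}\Bigr)^{m_s}.
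\]
By \eqref{Z1}, the product over $Z_1$ is at most $\exp O(|z|^\alpha)$. The constant density $\eta$ has potential $\pi\eta|y|$. Hence Lemma~\ref{lem_atom} gives, for $y\ge1$,
\[
\log|G(z)|\le\frac T2+V_T(z)+\pi\eta y-ML_{\sigma_2}(z)-E(z)+O(|z|^\alpha),
\]
with an implied constant independent of $M$, $M'$, and $A$. By \eqref{Ls2}, we can fix $M$, and then $M'$, so that
\begin{equation}\label{Gbound}
\log|G(z)|\le\frac T2+MX_0^\alpha+V_T(z)+\pi\eta y-|z|^\alpha-E(z)\qquad(y\ge1).
\end{equation}

\subsection{Completion of the proof}

The function $G$ is even with only real zeros, so $|G(z)|\le|G(x+i)|$ for $|y|\le1$. Thus Lemma~\ref{lem_int} applies with $\tau=\pi\eta$. At $z=0$ it gives \eqref{repr}, with
\[
c_\gamma=-\frac{\Xi(0)G(\gamma)}{\gamma\,\Xi'(\gamma)}\quad\text{if }|\gamma|\notin Z_1\cup Z_2,\qquad c_\gamma=0\quad\text{otherwise}.
\]
By \eqref{line}, \eqref{Vreal}, \eqref{Vy}, and \eqref{Gbound}, for $\gamma>0$ outside $Z_1\cup Z_2$,
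\[
|c_{\pm\gamma}|\ll\exp\Bigl(\frac T2+MX_0^\alpha-\gamma^\alpha+u_\gamma-E(\gamma+i)\Bigr).
\]
If $\gamma<Y$, the factor $e^{u_\gamma}$ is $\sqrt{w_\gamma}$. If $\gamma\ge Y$, then either $u_\gamma\le1$ or \eqref{lower} holds. In all cases $|c_\gamma|^2/w_\gamma\ll\exp(T+2MX_0^\alpha-2|\gamma|^\alpha)$. Summing over $\gamma$, we obtain
\[
\log J_w(a)\le T+O(X_0^\alpha)=4\pi e^{2a}+O(X_0^\alpha)\qquad(A-1\le a\le A).
\]
The weight $w$ does not depend on $a$ in this range. So \eqref{JJw}, together with the lower bound of Theorem~\ref{thm_mult}, gives
\[
\int_{A-1}^A|\log J(a)-4\pi e^{2a}|\,da\ll e^{2\alpha A}.
\]
Summing over unit intervals and letting $\alpha$ approach $\theta$ proves (ii). \hfill$\Box$

\section{Proof of Theorem~\ref{thm_main}: from the kernel to the zeros}\label{sec_nec}

Let $Y$ be a large power of $2$ and $L=\log Y$. For $Y/2\le T\le4Y$, let $G$ and $\phi_T$ be the functions of Section~\ref{sec_mult} for the value of $a$ with $4\pi e^{2a}=T$. Put
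\[
\mathcal I:=\int_{Y/2}^{4Y}\phi_T(0)\,dT .
\]
Fix $u$ with $L^4\le u\le Y$, and let $S=\{\gamma\in\Gamma\cap[Y,2Y):u_\gamma\ge u\}$. We shall prove
\begin{equation}\label{goal}
u\,\#S\ll L^5\,\mathcal I .
\end{equation}
Put $n=\epsilon_0u/L^2$, where $\epsilon_0>0$ is a small absolute constant. Then $n\ge L$.

\subsection{A local alternative}

Let $I$ be an interval meeting $[Y,2Y]$, of length $\ell\in[1,Y/100]$. Let $\mathbb D$ be the concentric disc of radius $10\ell$. We call $I$ \emph{admissible for $T$} if
\[
\int_{\mathbb D\cap\R}\mu_T\le C_0n\qquad\text{and}\qquad U_T\le C_0n\ \text{ on }I .
\]
Here $C_0$ is an absolute constant, large enough for the two applications below, and fixed before $\epsilon_0$.

\begin{lemma}\label{lem_alt}
Let $I$ be admissible for $T$. Then one of the following holds.
\begin{enumerate}
\item[(1)] $\phi_T>n$ on $I$.
\item[(2)] Every point of $S\cap I$ is within distance $1$ of a zero of $G$, and $\#(S\cap I)<u$.
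\end{enumerate}
\end{lemma}

\begin{proof}
Put $P(z)=\int_{\mathbb D\cap\R}\log|z-t|\,\mu_T(t)\,dt$. Since $\mu_T\ll1$ there, we have $P=O(nL)$ on $\mathbb D$. The function $V_T-P$ is harmonic in $\mathbb D$, so it equals $\Re H$ with $H$ holomorphic. The holomorphic function $f=J^{-1/2}Ge^{-H}$ then satisfies
\[
\log|f|=-\phi_T+O(nL)\qquad\text{on }\mathbb D .
\]
In particular $\log|f|\le O(nL)$.

Suppose that (1) fails at $x_0\in I$. Then $\log|f(x_0)|\ge-O(nL)$. By Jensen's formula on the disc $|z-x_0|\le8\ell$, the function $f$ has $O(nL)$ zeros in $|z-x_0|<4\ell$. Divide $f$ by the Blaschke product of these zeros in the latter disc, and apply Harnack's inequality to the quotient. At distance at least $1$ from its zero, each Blaschke factor has modulus at least $1/(8\ell)$. Hence
\begin{equation}\label{cartan}
\log|f(x)|\ge-O(nL^2)=-O(\epsilon_0u)
\end{equation}
for all $x\in I$ at distance at least $1$ from these zeros.

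On the other hand, let $\gamma\in S\cap I$. By \eqref{Ggamma}, \eqref{line}, and $|c_\gamma|^2\le m_\gamma J$,
\[
\log|G(\gamma)|\le\frac12\log J-\frac{\pi\gamma}4-u+O(L).
\]
Thus $\log|f(\gamma)|\le-u+U_T(\gamma)+O(nL)\le-u+O(nL)$. If $\epsilon_0$ is small, this is incompatible with \eqref{cartan}. So $\gamma$ is within distance $1$ of one of the $O(nL)$ zeros. By \eqref{count}, $\#(S\cap I)\ll nL^2=\epsilon_0u$, and (2) holds if $\epsilon_0$ is small.
\end{proof}

\subsection{Heavy intervals}

Let $\ell_1$ be the largest power of $2$ not exceeding $n^{2/3}Y^{1/3}$. Note that $\ell_1=o(Y)$. We consider dyadic intervals in $[Y,2Y)$ of length between $1$ and $\ell_1$. Such an interval is \emph{heavy} if it contains at least $u$ points of $S$.

Let $I=[x,x+\ell)$ be heavy. By \eqref{count}, $\ell\gg u/L$, so $\ell\ge2n$. Hence $W:=n^2Y/\ell^2$ satisfies $\ell\le W\le Y/4$. For $T\in[x-W,x]$, we have $U_T=0$ on $I$ and $\mu_T\ll\sqrt{W/Y}=n/\ell$ on $\mathbb D\cap\R$. So $I$ is admissible, and Lemma~\ref{lem_alt} gives $\phi_T>n$ on $I$. Since $\omega_T(I)\gg\ell/\sqrt{WY}$,
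\[
\int_{x-W}^xn\,\omega_T(I)\,dT\gg n\ell\sqrt{W/Y}=n^2 .
\]
Dyadic intervals of the same length are disjoint. By \eqref{PJ}, there are therefore $O(\mathcal I/n^2)$ heavy intervals of each length, and $O(L\mathcal I/n^2)$ in all.

Let $S_1$ be the set of points of $S$ that lie in a heavy interval. Assign each such point to the smallest heavy interval containing it. The point lies in a half of that interval which is not heavy, so at most $2u$ points are assigned to each interval. Therefore
\[
u\,\#S_1\ll u^2L\mathcal I/n^2\ll L^5\mathcal I .
\]

\subsection{The remaining zeros}

The set $S\setminus S_1$ is covered by the intervals $I=[x,x+\ell_1)$ that are not heavy. Fix one, and let $k=\#(S\cap I)<u$. For $T\in[x+2\ell_1,x+3\ell_1]$, the interval $I^*=[x,x+4\ell_1]$ is admissible, because both quantities in the definition are $O(\ell_1^{3/2}Y^{-1/2})=O(n)$. We apply Lemma~\ref{lem_alt} to $I^*$.

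In case (1), $\phi_T>n$ on $[T,T+\ell_1]$, a set of harmonic measure $\gg\sqrt{\ell_1/Y}$. In case (2), \eqref{count} shows that $G$ has $\gg k/L$ zeros within distance $1$ of $I$. They satisfy $|z|\le T-\ell_1+1$, and hence $g(z)\gg\sqrt{\ell_1/Y}$. Since $n\gg k/L^2$, in both cases \eqref{PJ} gives
\[
\phi_T(0)\gg kL^{-2}\sqrt{\ell_1/Y}.
\]
The ranges of $T$ belonging to different $I$ do not overlap. Integrating and summing, we get
\[
\mathcal I\gg L^{-2}\ell_1^{3/2}Y^{-1/2}\,\#(S\setminus S_1)\gg L^{-4}u\,\#(S\setminus S_1).
\]
This completes the proof of \eqref{goal}.

\subsection{Completion of the proof}

We sum \eqref{goal} over $O(L)$ dyadic values of $u$, use $m_\gamma\ll L$, and bound the zeros with $u_\gamma<L^4$ trivially. With the formula for $\phi_T(0)$ in \eqref{PJ} and $dT=2T\,da$, this gives
\[
\sum_{Y\le\gamma<2Y}m_\gamma\min\Bigl(1,\frac{u_\gamma}\gamma\Bigr)\ll L^5+\frac{L^7\mathcal I}Y\ll L^8+L^7\int_{Y/2\le4\pi e^{2a}\le4Y}|\log J(a)-4\pi e^{2a}|\,da .
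\]
Summing over $Y$ shows that (ii) implies (i). \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor_crit}}

By Theorem~\ref{thm_mult}, (a) implies (ii) for some $\theta<1$. Conversely, assume (ii). Since $J$ is nondecreasing, for $0<t\le1$ we have
\[
\log J(a)\le\frac1t\int_a^{a+t}\log J(b)\,db\le4\pi X+O\bigl(tX+X^{\theta+\epsilon}/t\bigr).
\]
The choice $t=X^{(\theta-1)/2}$ gives (a).

It remains to compare (b) with (i). Let $d_\gamma$ be the distance from $\gamma$ to the nearest other zero, with $d_\gamma=0$ if $\gamma$ is multiple. For a simple zero, \cite[Theorem 9.6(B)]{Ti86} gives
\[
\log|\zeta'(\rho)|=\sum_{0<|\gamma'-\gamma|\le1}m_{\gamma'}\log|\gamma-\gamma'|+O(\log\gamma).
\]
Hence
\[
\log^+\frac1{d_\gamma}-O(\log\gamma)\le u_\gamma\ll\Bigl(1+\log^+\frac1{d_\gamma}\Bigr)\log\gamma .
\]
Suppose $D(Y)\ll Y^{1-2\delta}$ with $0<\delta<1/2$. Each zero excluded in (b) contributes $\gg m_\gamma Y^{-\delta}$ to $D(Y)$, so there are $O(Y^{1-\delta})$ of them. Conversely, (b) gives $D(Y)-D(Y/2)\ll Y^{1-\delta}\log^2Y$, where we may assume $\delta<1$. Thus (b) holds if and only if (i) holds for some $\theta<1$. \hfill$\Box$

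\section{Proof of Theorem~\ref{thm_ladder}}\label{sec_ladder}

Let $T=4\pi X$ and $v\in C_c^\infty(-a,a)$. Suppose that $F=\wh v$ vanishes to order at least $k-1$ at $0$. Such $v$ form a subspace of codimension $k-1$ in a form core. By the min--max principle, it suffices to prove
\begin{equation}\label{goal2}
\int_\R|F(x)|^2dx\ll_k e^TT^{-2k-5/2+\kappa}\,Q_W(v).
\end{equation}
We treat three ranges of $x$ separately.

\subsection{A Bessel function}

Let $K_\mu(r)$ be the Macdonald function, and let the prime denote $d/dr$. Put
\[
\mathcal K(z):=\frac{K'_{iz/2}(T/2)}{K_0'(T/2)}=\frac{\int_\R e^{izt/2}\cosh t\;e^{-(T/2)\cosh t}\,dt}{\int_\R\cosh t\;e^{-(T/2)\cosh t}\,dt}.
\]
This is an even entire function of order at most $1$. The function $f(t)=K_{i\nu}(e^t)$ solves $f''=(e^{2t}-\nu^2)f$ and decays as $t\to+\infty$. If $f'(\log(T/2))=0$, then multiplying by $\bar f$ and integrating shows that $\nu^2>T^2/4$. Hence $\mathcal K(z)=\prod(1-z^2/h_j^2)$ with $h_j>T$. Also $\sum h_j^{-2}=-\mathcal K''(0)/2\ll1/T$ by the integral formula. Thus there is an absolute $c\in(0,1/4)$ with
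\begin{equation}\label{K1}
0<\mathcal K(x)\le1\quad(|x|\le T),\qquad\mathcal K(x)\ge e^{-|x|/4}\quad(|x|\le cT).
\end{equation}

For $\nu>0$, the energy $f'^2+(\nu^2-e^{2t})f^2$ is decreasing, and it tends to $\pi\nu/\sinh\pi\nu$ as $t\to-\infty$ \cite[(10.45.7)]{NIST}. Hence $f'^2\le\pi\nu/\sinh\pi\nu$ for $e^t\le\nu$. For $e^t\ge\nu$, the function $f^2$ is convex and tends to $0$, so $ff'\le0$ and $f'^2$ is decreasing. The bound therefore holds for all $t$. Since $|K_0'(r)|\asymp r^{-1/2}e^{-r}$ for $r\ge1$, we obtain
\begin{equation}\label{K2}
|\mathcal K(x)|\ll e^{T/2}e^{-\pi|x|/4}(|x|/T)^{1/2}\qquad(|x|\ge T/4).
\end{equation}

Finally, Basset's integral \cite[(10.32.11)]{NIST} gives $K_\mu(r)\ll|\Gamma(\mu+\frac12)|(2/r)^{\Re\mu}$ for $\Re\mu\ge1/2$. We combine this with $K_\mu'=(\mu/r)K_\mu-K_{\mu+1}$, Stirling's formula, and \eqref{Vinf}. It follows that $\mathcal K$ satisfies the growth condition of Lemma~\ref{lem_int} with $\tau=0$, first for $|y|\ge1$, and then for $|y|\le1$ because its zeros are real.

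\subsection{The range $|x|\le cT$}

The function $F(z)/z^{k-1}$ is again the transform of an element of $C_c^\infty(-a,a)$. We apply Lemma~\ref{lem_int} to it with $G=\mathcal K$. By \eqref{strip}, \eqref{K1}, and the Cauchy--Schwarz inequality,
\[
|F(x)|^2\ll|x|^{2k-2}e^{-|x|/2}\,Q_W(v)\sum_\gamma\frac{\mathcal K(\gamma)^2}{\gamma^{2k}\,\Xi'(\gamma)^2}\qquad(|x|\le cT).
\]
By \eqref{line}, \eqref{K1}, and \eqref{GH}, the zeros with $|\gamma|\le T/4$ contribute $O(e^{\pi T/8})$ to the sum. By \eqref{K2}, the others contribute
\[
\ll\frac{e^T}T\sum_{|\gamma|>T/4}\frac{|\gamma|^{-2k-5/2}}{|\zeta'(\rho)|^2}\ll_k e^TT^{-2k-5/2+\kappa}.
\]
So the integral over $|x|\le cT$ satisfies the bound in \eqref{goal2}.

\subsection{The intermediate range}

We now apply Lemma~\ref{lem_int} to $F$ with $G=P_{\mu_T}$. By Lemma~\ref{lem_atom}, \eqref{Vreal}, and \eqref{Vy},
\[
|G(\gamma)|\ll e^{T/2}|\gamma|^{3/2}e^{-\pi|\gamma|/4},\qquad|G(x\pm i)|\gg\br x^{-3}e^{T/2}e^{-\pi|x|/4-U_T(x)} .
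\]
We have $|x\pm i-\gamma|\gg|\gamma|/\br x$, and $\sum|\gamma|^{-5/2}|\zeta'(\rho)|^{-2}$ converges by \eqref{GH}. Therefore
\[
|F(x\pm i)|^2\ll\br x^Be^{2U_T(x)}Q_W(v).
\]
The function $U_T$ is Lipschitz with constant $\pi/4$, and the harmonic measure of the strip $|y|<1$ decays exponentially. By the subharmonicity of $\log|F|$, the same bound holds for $|F(x)|^2$. Since $2U_T(x)\le(1-c')T$ for $|x|\ge cT$, with an absolute $c'>0$, we get
\begin{equation}\label{mid}
\int_{cT\le|x|\le Z}|F(x)|^2dx\ll Z^Be^{(1-c')T}Q_W(v)\qquad(Z\ge T).
\end{equation}

\subsection{Completion of the proof}

The last range is treated as in \cite{Yo92}. In \eqref{primes}, the sum over $n$ is $O(\sqrt X)$, and $|\wh v(\pm i/2)|^2\le\sqrt X\|v\|_{L^2}^2$. Hence there is an absolute $C\ge1$ with
\[
2\pi Q_W(v)\ge\int_\R\bigl(\log\br x-C\sqrt X\bigr)|F(x)|^2dx .
\]
For $Z=\exp(2C\sqrt X)$, this gives
\[
\int_{|x|>Z}|F(x)|^2dx\le2\pi Q_W(v)+\int_{|x|\le Z}|F(x)|^2dx .
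\]
Since $Z^B=e^{O(\sqrt T)}$, the right-hand side of \eqref{mid} is smaller than that of \eqref{goal2} for large $a$. This proves \eqref{goal2}, and hence Theorem~\ref{thm_ladder}. \hfill$\Box$

\end{document}
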